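\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\bv}{\mathbf v}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}

\title[Biharmonic surfaces with flat normal bundle: a short proof]{A short proof of the classification of biharmonic surfaces with flat normal bundle in $\Sph^4$}
\author{Claude}
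\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andronic, Montaldo, Oniciuc and Sanna have shown that the proper biharmonic surfaces of
$\Sph^4$ with flat normal bundle are the minimal surfaces of the hyperspheres of radius
$1/\sqrt2$. Their proof depends on a computer elimination involving polynomials with
thousands of terms. We give a proof that can be checked by hand and that uses no earlier
classification result. A linear differential system, evaluated at an imaginary point,
shows that the gradient of the mean curvature is a principal direction. The ordinary
differential equations that remain are then ruled out by comparing leading terms at a pole
of the mean curvature.
\end{abstract}
\maketitle

\section{Introduction}

A map $\varphi$ between Riemannian manifolds is harmonic when its tension field
$\tau(\varphi)=\tr\nabla d\varphi$ vanishes. It is \emph{biharmonic} when it is critical,
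under compactly supported variations, for
\[
 \frac12\int_M|\tau(\varphi)|^2\,dv ,
\]
a functional whose Euler--Lagrange equation was computed by Jiang \cite{Jiang}. For an
isometric immersion, $\tau(\varphi)$ is a constant multiple of the mean curvature vector
field $H$. Minimal submanifolds are therefore biharmonic, and the other biharmonic
submanifolds are called \emph{proper}.

Chen \cite{Chen} conjectured that Euclidean spaces contain no proper biharmonic
submanifolds. For surfaces in $\R^4$, this was confirmed by Maeta \cite{Maeta} in the simple
rotational case, and by Fu, Hong and Yang \cite{FHY} whenever the normal bundle is flat;
the latter result also covers hyperbolic $4$-space. In the unit sphere, on the other hand,
every minimal submanifold of a hypersphere of radius $1/\sqrt2$ is proper biharmonic
\cite{CMO}. Here the expectation, formulated by Balmu\c{s}, Montaldo and Oniciuc
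\cite{BMO}, is that biharmonicity forces $|H|$ to be constant. Balmu\c{s} and Oniciuc
\cite{BO} classified the biharmonic surfaces of $\Sph^4$ with constant $|H|$. Recently
Andronic, Montaldo, Oniciuc and Sanna, continuing their work \cite{AMOS1} on Weingarten
surfaces, obtained the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{AMOS2}}]\label{thm:main}
If $\varphi\colon M^2\to\Sph^4$ is a proper biharmonic isometric immersion of a connected
surface and its normal bundle is flat, then $\varphi$ is a minimal immersion into a
hypersphere of radius $1/\sqrt2$.
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite{AMOS2}, no global
hypothesis is made, and nearly all the work goes into the next statement.

\begin{theorem}\label{thm:cmc}
On a connected biharmonic surface with flat normal bundle in $\Sph^4$, the function
$F=|H|^2$ is constant.
\end{theorem}

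The proof in \cite{AMOS2} reduces Theorem~\ref{thm:cmc} to a constrained system of ordinary
differential equations, by an argument taken from \cite{FHY}. Five differentiations of the
constraint give polynomials with up to $720$ terms. Their resultants have factors with up
to $2634$ terms, and a second round of resultants, also computed by machine, finishes the
argument. The surfaces on which $H/|H|$ is parallel are handled separately, through the
classification in \cite{NOTY}.

We keep the general plan of \cite{FHY,AMOS2}, but replace the arguments in its two hard
steps, the first and the third below.

\emph{Principal directions.} Suppose that $\grad F$ is not a principal direction. From
\cite[Lemmas~4.1 and~4.3]{FHY} we borrow three ideas: an auxiliary coordinate $z$, a
quantity $\beta$ that depends only on $F$, and the use of two quadratic expressions in
$\grad F$ that turn out to be rational in $z$. In \cite{FHY,AMOS2} two long compatibility
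conditions are computed in full, solved, and expanded at $z=\infty$. We work instead at
$z=i$. There most terms of the differential system vanish \emph{before} any compatibility
condition is formed, and the Gauss equation is not needed.

\emph{The differential system.} When $\grad F$ is principal, we write the equations in terms
of inner products of normal vectors. In these variables the constraint and its first three
derivatives, which are all we use, take one line each. Pseudo-umbilical surfaces and
surfaces with parallel $H/|H|$ need no separate treatment.

\emph{Leading terms.} We show that the solutions are algebraic functions of $F$, and expand
them at $F=\infty$. A count of degrees and one sign then give a contradiction. This takes
the place of the elimination. Complex continuation of algebraic functions has been applied
before, in a different way, to biharmonic hypersurfaces of Euclidean space by Bibi, Soret
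and Ville \cite{BSV}.

Apart from the basic equations of the subject, we quote only two textbook facts of algebra,
stated in Section~\ref{sec:cmc}. Section~\ref{sec:prelim} fixes the notation,
Sections~\ref{sec:principal}--\ref{sec:cmc} carry out the three steps, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The biharmonic equation}
Let $\varphi\colon M^2\to\Sph^4$ be a smooth isometric immersion of a connected surface,
with second fundamental form $B$, shape operators $A_\xi$, normal connection
$\nabla^\perp$, and $H=\frac12\tr B$. It is biharmonic exactly when (see \cite{Oniciuc,CMO})
\begin{equation}\label{eq:biharmonic}
 2\tr A_{\nabla^\perp_{(\cdot)}H}(\cdot)+\grad|H|^2=0,\qquad
 \tr(\nabla^\perp)^2H=\tr B(\cdot,A_H\cdot)-2H .
\end{equation}
From now on $\varphi$ is biharmonic and has flat normal bundle.

\subsection{Adapted open sets}
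We call a non-empty connected open set \emph{adapted} if it is equipped with a parallel
orthonormal normal frame and with an orthonormal tangent frame $\{E_1,E_2\}$ such that
$B(E_1,E_2)=0$. Every non-empty open set contains an adapted one. Indeed, parallel normal
frames exist locally by flatness. If the set consists of umbilical points, any tangent
frame will do. Otherwise some $A_\xi$ has distinct eigenvalues near some point, and its
eigenframe diagonalizes all shape operators, since these commute by the Ricci equation.

On an adapted set, the parallel frame identifies normal vector fields with complex-valued
functions, $\nabla^\perp$ with ordinary differentiation, and $\langle u,v\rangle$ with
$\re(\bar uv)$. Define a normal field $N$ and real functions $a,b$ by
\[
 B(E_1,E_1)=H+N,\quad B(E_2,E_2)=H-N,\quad \nabla_{E_2}E_1=aE_2,\quad\nabla_{E_1}E_2=bE_1 ,
\]
so that $[E_1,E_2]=bE_1-aE_2$. Define real functions $F,U,R,G,D$ by
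\[
 F=|H|^2,\qquad U=F-1,\qquad R=|N|^2,\qquad \bar HN=G+iD .
\]
Thus $G=\langle H,N\rangle$, $D=\langle iH,N\rangle=-\langle H,iN\rangle$ and $FR=G^2+D^2$.

For a function $u$, we write $u_1=E_1(u)$ and $u_2=E_2(u)$. The Codazzi equations, the
Gauss equation and the two equations \eqref{eq:biharmonic} become, in this order,
\begin{gather}
 N_1=H_1-2aN,\qquad N_2=-H_2-2bN,\label{eq:codazzi}\\
 a_1+b_2+a^2+b^2=R-1-F,\label{eq:gauss}\\
 \langle2H+N,H_1\rangle=0,\qquad\langle2H-N,H_2\rangle=0,\label{eq:tangent}\\
 H_{11}+H_{22}+aH_1+bH_2=2UH+2GN.\label{eq:normal}
\end{gather}
We are free to exchange $E_1$ and $E_2$; this exchanges $a$ and $b$ and changes the sign
of $N$.

\section{The gradient of \texorpdfstring{$F$}{F} and the principal directions}\label{sec:principal}

Throughout this section we work on an adapted set on which $D$ has no zeros. Then $H$ and
$N$ are linearly independent over $\R$, and by \eqref{eq:tangent} there are real functions
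$p,q$ with
\begin{equation}\label{eq:pq}
 H_1=ip(2H+N),\qquad H_2=iq(2H-N).
\end{equation}
In particular $F_1=-2pD$ and $F_2=2qD$. Our aim is to prove that $pq=0$.

\begin{lemma}\label{lem:pq}
Put $\xi=6(p^2+q^2)+2U$ and $\eta=3(p^2-q^2)+2G$. Then
\begin{gather}
 q_1=bp+pq\,\frac{2G+R}{2D},\qquad p_2=aq+pq\,\frac{2G-R}{2D},\label{eq:mixed}\\
 2D(p_1+q_2+ap+bq)=\xi G+\eta R,\qquad D(p_1-q_2-ap+bq)=-\xi F-\eta G.\label{eq:pure}
\end{gather}
\end{lemma}

\begin{proof}
Insert \eqref{eq:pq} in $E_1(H_2)-E_2(H_1)=bH_1-aH_2$ and in \eqref{eq:normal}, and use
\eqref{eq:codazzi}. The results are
\begin{gather*}
 2(q_1-p_2+aq-bp)H-(q_1+p_2-aq-bp)N+2pq\,iN=0,\\
 2(p_1+q_2+ap+bq)\,iH+(p_1-q_2-ap+bq)\,iN=\xi H+\eta N .
\end{gather*}
Since $iN=(GN-RH)/D$, the coefficients of $H$ and $N$ in the first identity give
\eqref{eq:mixed}. The inner products of the second with $N$ and with $H$ give
\eqref{eq:pure}.
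\end{proof}

Suppose now that $pq\ne0$ on some open set, and put there
\[
 X_\pm=\frac1pE_1\pm\frac1qE_2,\qquad\sigma_\pm=\frac ap\pm\frac bq .
\]
By \eqref{eq:pq} and \eqref{eq:codazzi},
\[
 X_+H=4iH,\qquad X_+N=2(i-\sigma_+)N,\qquad X_-H=2iN,\qquad X_-N=4iH-2\sigma_-N .
\]
From these we read off the following derivatives, for local branches of the arguments:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 &F&G&R&\arg H&\arg N\\ \hline
 X_+&0&2D-2\sigma_+G&-4\sigma_+R&4&2\\
 X_-&-4D&-2\sigma_-G&8D-4\sigma_-R&2G/F&4G/R
\end{array}
\end{equation}
The angle $\arg N-\arg H$ has non-zero derivative along $X_+$, so after shrinking the set we
may assume that $G$ has no zeros. Let
\[
 z=\frac DG=\tan(\arg N-\arg H),\qquad V=\frac z2X_+,\qquad W=-\frac1{4D}X_- .
\]
By \eqref{eq:table}, $VF=0$, $WF=1$ and $Vz=-z(1+z^2)\neq0$. Hence $(F,z)$ are local
coordinates, which we let range over a rectangle $I\times J$. Computing also $Wz$ from
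\eqref{eq:table}, we get
\begin{equation}\label{eq:VW}
 V=-z(1+z^2)\,\partial_z,\qquad W=\partial_F+\nu V,\qquad
 \nu=\frac1{z^2}\Bigl(\frac1R-\frac1{2F}\Bigr).
\end{equation}
The first assertion of the next lemma is \cite[Lemma~4.1]{FHY}; we include its proof.

\begin{lemma}\label{lem:linear}
There is a smooth real function $\beta$ on $I$ such that
\begin{equation}\label{eq:beta}
 R=\frac{4F}{1+\beta(F)z}.
\end{equation}
The functions $x=p^2+q^2$ and $y=(p^2-q^2)/G$ satisfy
\begin{equation}\label{eq:linear}
\begin{aligned}
 Vx&=4x+Ry+R+U,\\
 Vy&=z^2\,\frac{2+WR}{R}\,x-\Bigl(2+z^2+\frac{VR}R\Bigr)y-2-\frac{(12F+R)x+4FU}{2G^2},\\
 Wx&=\frac{2y+1}{z^2}+\frac{(12F-R)x+4FU}{4D^2},\\
 Wy&=-\frac1{4D^2}\Bigl(\Bigl(4+\frac{VR}R\Bigr)x+4Ry+2R+2U\Bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=2\arg N-\arg H$. By \eqref{eq:table}, $V\theta=0$ and $-2Fz\,W\theta=4F/R-1$.
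So $\theta$ depends only on $F$, and \eqref{eq:beta} holds with $\beta=-2F\,d\theta/dF$.

By \eqref{eq:mixed},
\[
 X_\pm(p^2)=2p_1\pm2ap\pm p^2\,\frac{2G-R}D,\qquad
 X_\pm(q^2)=\pm2q_2+2bq+q^2\,\frac{2G+R}D .
\]
We add and subtract these equations, and use \eqref{eq:pure} together with
$2(ap\pm bq)=\sigma_\pm x+\sigma_\mp Gy$:
\begin{align*}
 D\,X_+x&=2G(4x+Ry+R+U),\\
 D\,X_+(Gy)&=2D(\sigma_-x+\sigma_+Gy)-(12F+R)x-4FU-4G^2(y+1),\\
 D\,X_-x&=-(12F-R)x-4FU-4G^2(2y+1),\\
 D\,X_-(Gy)&=-2D(\sigma_+x+\sigma_-Gy)+2G(2x+2Ry+R+U).
\end{align*}
Table \eqref{eq:table} supplies $X_\pm G$, and also $2z\sigma_+=-VR/R$ and
$\sigma_-/D=(2+WR)/R$. Substituting these gives \eqref{eq:linear}.
\end{proof}

\begin{proposition}\label{prop:principal}
On an adapted set on which $D$ has no zeros, $pq$ vanishes identically.
\end{proposition}

\begin{proof}
Otherwise we are in the situation of Lemma~\ref{lem:linear}. Call a function $u$ on
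$I\times J$ \emph{regular} if it is a quotient of polynomials in $z$, with coefficients
smooth in $F$, whose denominator has no zeros on $I\times(J\cup\{i\})$. Such a function has
a well-defined value $\hat u(F)$ at $z=i$. By \eqref{eq:VW}, the ring of regular functions is
stable under $V$ and $W$, and
\begin{equation}\label{eq:hat}
 \widehat{Vu}=0,\qquad\widehat{Wu}=\hat u',
\end{equation}
where the prime stands for $d/dF$.

Since $\beta$ is real, $R$ and $1/R$ are regular. The function
$\varrho=\hat R=4F/(1+i\beta)$ satisfies $|\varrho|^2=4F\re\varrho$. When $\varrho$ is affine
in $F$, comparing coefficients in this identity shows the following:
\begin{equation}\label{eq:affine}
 \text{if $\varrho'$ equals a constant $\gamma$ on an interval, then $\varrho=\gamma F$ there, and $\gamma\neq\pm2$.}
\end{equation}

The functions $G^{-2}=(1+z^2)/(FR)$ and $D^{-2}=z^{-2}G^{-2}$ are regular and vanish at
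$z=i$. So, for the column $\bv=(x,y,1)^{\mathsf T}$, system \eqref{eq:linear} reads
$V\bv=\Phi\bv$, $W\bv=\Psi\bv$, where the matrices $\Phi,\Psi$ have regular entries and
\[
 \hat\Phi=\begin{pmatrix}4&\varrho&\varrho+U\\-d&-1&-2\\0&0&0\end{pmatrix},\qquad
 \hat\Psi=\begin{pmatrix}0&-2&-1\\0&0&0\\0&0&0\end{pmatrix},\qquad
 d=\frac{2+\varrho'}\varrho .
\]
As $[V,W]=(V\nu)V$, the matrix $V\Psi-W\Phi+\Psi\Phi-\Phi\Psi-(V\nu)\Phi$ annihilates $\bv$.
Let $\ell$ be its first row, and let $\ell_*=V\ell+\ell\Phi$. Then $\ell\bv=0$ and
$\ell_*\bv=V(\ell\bv)=0$. Both rows are regular, and \eqref{eq:hat} gives
\[
 \hat\ell=\bigl(2d,\ 10-\varrho',\ 7-\varrho'\bigr),\qquad
 \hat\ell_*=\hat\ell\,\hat\Phi=\bigl((\varrho'-2)d,\ 3(\varrho'-2),\ 2dU+4\varrho'-16\bigr).
\]
Let $\Delta$ be the determinant formed by the first two entries of $\ell$ and of $\ell_*$.
Then
\[
 \varrho\,\hat\Delta=(\varrho'+2)(\varrho'-2)(\varrho'-4).
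\]

\emph{Case $\hat\Delta\not\equiv0$.} On a smaller rectangle $1/\Delta$ is regular, and hence
so are $x$ and $y$, by Cramer's rule. Evaluating \eqref{eq:linear} at $z=i$, we find
\[
 4\hat x+\varrho(\hat y+1)+F=1,\qquad(2+\varrho')\hat x+\varrho(\hat y+2)=0,\qquad
 \hat x'=-2\hat y-1,\qquad\hat y'=0 .
\]
Thus $\hat y$ is constant, and the derivative of the first equation is
$(\hat y+1)\varrho'=8\hat y+3$. Hence $\hat y\ne-1$ and $\varrho'$ is constant. By
\eqref{eq:affine} and the second equation, $\varrho$ and $\hat x$ are constant multiples of
$F$. The first equation now says that a constant multiple of $F$ equals $1$ on an interval,
which is absurd.

\emph{Case $\hat\Delta\equiv0$.} Then $\varrho'$ is constant, so $\varrho=4F$ by
\eqref{eq:affine}, and
\begin{equation}\label{eq:rows}
 \hat\ell=(3/F,\ 6,\ 3),\qquad\hat\ell_*=(3/F,\ 6,\ 3-3/F).
\end{equation}
Fix $F$. The rows $\ell,\ell_*$ are independent at $z=i$, hence for all but finitely many
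$z$. So $\bv$ is proportional to their cross product, and $x,y$ are rational in $z$. No
vector with last entry $1$ is annihilated by both rows \eqref{eq:rows}, so $\bv$ has a pole
at $z=i$, of some order $k\geq1$. Near this point $V=(2+O(z-i))(z-i)\partial_z$. The leading
term of $V\bv=\Phi\bv$ therefore shows that $-2k$ is an eigenvalue of $\hat\Phi$. But
$d\varrho=6$, so the eigenvalues of $\hat\Phi$ are $0$, $1$ and $2$.
\end{proof}

\section{Reduction to ordinary differential equations}\label{sec:ODE}

\begin{proposition}\label{prop:reduction}
If $F$ is not constant, there is an adapted set on which $F_1$ has no zeros, $H_2=0$ and
$b=0$.
\end{proposition}

\begin{proof}
Exchanging $E_1$ and $E_2$ if necessary, we find an adapted set on which $F_1$ has no
zeros. On it $F>0$, since a zero of $F$ is a minimum. After shrinking the set, either $D$
has no zeros or $D\equiv0$.

In the first case $p$ has no zeros, so $q\equiv0$ by Proposition~\ref{prop:principal}. Then
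$H_2=0$, and the first equation of \eqref{eq:mixed} gives $b=0$.

In the second case $N=\lambda H$ for a real function $\lambda$, and \eqref{eq:tangent} reads
$(2+\lambda)F_1=(2-\lambda)F_2=0$. Hence $N=-2H$ and $F_2=0$. The second equation of
\eqref{eq:codazzi} becomes $H_2=-4bH$. As $\langle H,H_2\rangle=0$, both $b$ and $H_2$
vanish.
\end{proof}

Assume that $F$ is not constant, and restrict all functions to one integral curve of $E_1$
in such a set. A dot denotes the derivative along this curve. Equations
\eqref{eq:codazzi}, \eqref{eq:normal} and \eqref{eq:tangent} give
\begin{equation}\label{eq:vector}
 \dot N=\dot H-2aN,\qquad\ddot H=-a\dot H+2UH+2GN,\qquad\langle2H+N,\dot H\rangle=0 .
\end{equation}
Put $P=\langle H,\dot H\rangle$ and $T=|\dot H|^2$. Then $P$ has no zeros, and
$\langle N,\dot H\rangle=-2P$. From \eqref{eq:vector} and \eqref{eq:gauss} we obtain
\begin{equation}\label{eq:ODE}
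\begin{aligned}
 \dot F&=2P,&\qquad\dot a&=R-1-F-a^2,\\
 \dot G&=-P-2aG,&\dot P&=T-aP+2FU+2G^2,\\
 \dot R&=-4P-4aR,&\dot T&=4P(U-2G)-2aT .
\end{aligned}
\end{equation}
This system is polynomial, so the six functions are real analytic. We also set
\[
 \Lambda=a^2+R-2G+1+F,\qquad\cA=R-18G+11U,\qquad\cB=T-2GR+4FU .
\]
Note that $\Lambda=1+a^2+|H-N|^2>0$. The identity for $\dot\Lambda$ below appears in
\cite[Appendix~A]{AMOS2}, and first integrals in a parallel normal frame are already a main
tool of \cite{FHY}.

\begin{lemma}\label{lem:relations}
We have $\dot\Lambda=-2a\Lambda$, and there is a constant $c$ such that
\begin{gather}
 T+4GU=c\Lambda,\label{eq:R1}\\
 T(FR-G^2)=P^2(R+4G+4F),\label{eq:R2}\\
 3T+4aP+2U(2F+G)+2G(2G+R)=0,\label{eq:R3}\\
 P\cA+2a\cB=0,\label{eq:R4}\\
 (T+2FU+2G^2)\cA+2(R-1-F)\cB+36P^2+4aP(9G+6U+4F)=4a^2(T-6GR).\label{eq:R5}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:ODE}, both $\Lambda$ and $T+4GU$ solve $\dot u=-2au$, which gives
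\eqref{eq:R1}. The vectors $H,N,\dot H$ lie in a plane, and \eqref{eq:R2} says that their
Gram determinant is zero. The left side $\cC$ of \eqref{eq:R3} is the derivative of
$\langle2H+N,\dot H\rangle$, computed from \eqref{eq:vector}, so it vanishes. Next,
\eqref{eq:ODE} gives
\[
 \dot\cC=2P(\cA-4a^2)+2a(4FU-T-2GU-4G^2-6GR)=2(P\cA+2a\cB)-2a\cC ,
\]
which proves \eqref{eq:R4}. Finally,
\[
 \dot\cA=36P+4a(9G-R),\qquad\dot\cB=2P(R+6U+4F)-2a(T-6GR),
\]
and \eqref{eq:R5} is the derivative of \eqref{eq:R4} plus $a$ times \eqref{eq:R4}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cmc}}\label{sec:cmc}

We continue to assume that $F$ is not constant, and keep the functions of
Section~\ref{sec:ODE}. They belong to the field of fractions of the ring of complex-valued
real analytic functions on an interval. Let $\cK$ be the subfield of elements that are
algebraic over $\C(F)$. The derivation $u'=\dot u/(2P)$ extends $d/dF$, and it preserves
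$\cK$, by implicit differentiation. With $\kappa=a/P$, system \eqref{eq:ODE} and
Lemma~\ref{lem:relations} give
\begin{equation}\label{eq:F}
\begin{gathered}
 \Lambda'+\kappa\Lambda=0,\qquad G'+\kappa G=-\tfrac12,\qquad R'+2\kappa R=-2,\\
 (P^2)'+\kappa P^2=c\Lambda+2(G-U)^2+2U .
\end{gathered}
\end{equation}
In particular $G\not\equiv0$, and we shrink the interval so that $G$ has no zeros. Also
$\kappa\not\equiv0$, since $a\equiv0$ would give both $R=1+F$ and $R'=-2$.

We use two standard facts.
\begin{itemize}
\item A non-archimedean absolute value on a field extends to one on any finite extension
\cite[Chapter~XII, \S3]{Lang}.
\item The field of formal Puiseux series over $\C$ is algebraically closed
\cite[Chapter~IV, \S3]{Walker}.
\end{itemize}
Recall that a non-archimedean absolute value satisfies $\|u+v\|\leq\max(\|u\|,\|v\|)$, with
equality when $\|u\|\neq\|v\|$.

\subsection{Algebraicity}

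\begin{lemma}\label{lem:G}
The function $G$ belongs to $\cK$.
\end{lemma}

\begin{proof}
The idea is that \eqref{eq:R1}--\eqref{eq:R5} do not allow $G$ to become infinite while $F$
stays fixed. Suppose that $G\notin\cK$, and complete $F,G$ to a transcendence basis of
$\C(a,F,\sqrt G,R,P,T)$ over $\C$. For rational functions $u$ of this basis put
$\|u\|=2^{\deg_Gu}$, and extend this absolute value to the whole field. Then $\|G\|=2$, and
all non-zero elements of $\C(F)$ have absolute value $1$. Write $u\approx v$ if
$\|u-v\|<1$.

Once $1+F$ is written as $2F-U$, relations \eqref{eq:R1}--\eqref{eq:R5} are homogeneous for
the weights
\[
 a:1,\qquad F,U,G,R,c:2,\qquad P:3,\qquad T:4 .
\]
For the rest of this proof, divide each quantity of weight $w$ by $(\sqrt G)^w$ and keep its
name. The five relations still hold, and now
\[
 G=1,\qquad\|F\|=\|U\|=\tfrac12,\qquad\|c\|\in\{0,\tfrac12\}.
\]
Let $\mu=\max(1,\|R\|,\|T\|)$. Then $\|\cA\|,\|\cB\|\leq\mu$, and $\|aP\|\leq\mu$ by
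\eqref{eq:R3}.

\emph{Case $\|a\|^2\leq\mu$.} By \eqref{eq:R1}, $\|T\|<\mu$. If $\mu>1$, then $\|R\|=\mu$, so
\eqref{eq:R3} gives $\|aP\|=\mu$, whence $\|P\|^2\geq\mu$. The right side of \eqref{eq:R2}
then has absolute value at least $\mu^2$, and the left side less than $\mu^2$. Therefore
$\mu=1$ and $T\approx0$. Moreover $\|P\|\leq1$, since otherwise \eqref{eq:R2} would give
$R\approx-4$ and \eqref{eq:R4} would give $R\approx18$. Relations
\eqref{eq:R2}--\eqref{eq:R5} now reduce to
\begin{gather*}
 P^2(R+4)\approx0,\qquad2aP+R+2\approx0,\qquad P(R-18)\approx4aR,\\
 2(R-18)-4R^2+36P^2+36aP+24a^2R\approx0 .
\end{gather*}
If $P\approx0$, then $R\approx-2$ and $a\approx0$, and the last relation reads $-56\approx0$.
If not, then $R\approx-4$, $aP\approx1$, $a^2\approx11/8$ and $P^2\approx8/11$, and it reads
$288/11-204\approx0$. Both are false.

\emph{Case $\|a\|^2>\mu$.} Here $\|P\|^2<\mu<\|a\|^2$. So \eqref{eq:R4} gives
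$\|T-2R\|<\mu$, and \eqref{eq:R5}, whose left side has absolute value at most $\mu^2$, gives
$\|T-6R\|<\mu$. Hence $\|T\|,\|R\|<\mu$, which means that $\mu=1$ and
$T\approx R\approx P\approx0$. From \eqref{eq:R3}, and then from \eqref{eq:R2} multiplied by
$a^2$, we get
\[
 aP\approx-1,\qquad a^2T\approx-4 .
\]
Since $\|\Lambda\|=\|a\|^2>1$, we have $\|c\Lambda\|\neq\|4U\|$, so $\|T\|\geq\frac12$ by
\eqref{eq:R1}. Thus $\|a\|^2\leq2$ and $a^2FU\approx0$. Now \eqref{eq:R4} multiplied by $a$
gives $a^2(T-2R)\approx-9$, that is, $a^2R\approx5/2$. With these values \eqref{eq:R5} reads
$-72\approx-76$, which is false.
\end{proof}

\begin{lemma}\label{lem:algebraic}
The functions $\kappa$, $\Lambda$, $R$, $T$ and $P^2$ belong to $\cK$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G} and \eqref{eq:F}, $\kappa=-(G'+\frac12)/G\in\cK$. In this proof
$u\equiv v$ means $u-v\in\cK$. We have $T\equiv c\Lambda$ and
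$\kappa aP=a^2\equiv\Lambda-R$. Multiplying \eqref{eq:R3} by $\kappa$ and dividing
\eqref{eq:R4} by $P$, we obtain
\begin{equation}\label{eq:cong}
 (3c\kappa+4)\Lambda+(2\kappa G-4)R\equiv0,\qquad2c\kappa\Lambda+(1-4\kappa G)R\equiv0 .
\end{equation}
Twice the first congruence plus the second gives $R\equiv\lambda\Lambda$, where
$\lambda=\frac87(1+c\kappa)\in\cK$. Differentiating this with the help of \eqref{eq:F}, we
find $(\lambda'+\kappa\lambda)\Lambda\equiv0$.

Suppose that $\Lambda\notin\cK$. Then $\lambda'+\kappa\lambda=0$, so $\lambda$ is a constant
multiple of $\Lambda$, and hence $\lambda=0$. Thus $c\kappa=-1$ and $R\equiv0$, and the second
congruence in \eqref{eq:cong} gives $\Lambda\equiv0$, a contradiction. So $\Lambda\in\cK$,
and the same follows for $R$, $T$, $a^2$ and $P^2=a^2/\kappa^2$.
\end{proof}

\subsection{Expansion at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:cmc}]
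Embed $\cK$, over $\C(F)$, in the field of Puiseux series in $1/F$. By implicit
differentiation, the embedding commutes with $d/dF$. Let $\deg u\in\mathbb Q$ be the largest
exponent of $F$ in $u$, with $\deg0=-\infty$, and let dots stand for terms of lower degree
than the one displayed.

Put $m=\deg\Lambda$. Then $\kappa=-\Lambda'/\Lambda=-mF^{-1}+\cdots$, so
\begin{equation}\label{eq:leading}
 u=u_0F^n+\cdots\quad\Longrightarrow\quad u'+j\kappa u=(n-jm)u_0F^{n-1}+\cdots .
\end{equation}
Consequently, if $u\neq0$ and $u'+j\kappa u=v$, then either $\deg u=\deg v+1\neq jm$, or
$\deg u=jm>\deg v+1$. Applied to \eqref{eq:F}, this shows that
\begin{equation}\label{eq:degR}
 \deg R\in\{1,2m\},
\end{equation}
and that either $\deg G=1\neq m$ or $\deg G=m>1$. In particular $m\neq1$. We shall compare
this with the definition of $\Lambda$, which reads
\begin{equation}\label{eq:RLambda}
 R=\Lambda-\kappa^2P^2+2G-F-1 .
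\end{equation}

\emph{Case $m>1$.} If $\deg G=m$, the last equation of \eqref{eq:F} gives $\deg P^2=2m+1$,
so $\deg R=2m-1$ by \eqref{eq:RLambda}. If $\deg G=1$, it gives $\deg P^2\leq\max(m+1,3)$, so
$\deg(\kappa^2P^2)<m$ and $\deg R=m$. In both cases $1<\deg R<2m$, contrary to
\eqref{eq:degR}.

\emph{Case $m<1$.} By \eqref{eq:F}, \eqref{eq:leading} and \eqref{eq:RLambda}, we have
$G=gF+\cdots$, $P^2=hF^3+\cdots$ and $R=rF+\cdots$, with rational coefficients
\[
 g=-\frac1{2(1-m)}<0,\qquad h=\frac{2(1-g)^2}{3-m}>0,\qquad r=2g-1-m^2h<0 .
\]
Moreover $aP=\kappa P^2=-mhF^2+\cdots$, and $T=-4gF^2+\cdots$ by \eqref{eq:R1}. The
coefficient of $F^2$ on the left side of \eqref{eq:R3} is therefore
\[
 4(1-g)^2-4mh+2g(r-1)=6(1-m)h+2g(r-1)>0,
\]
although it must vanish. Both cases are impossible, so $F$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Theorem~\ref{thm:cmc}, $F$ is constant, and it is positive because $\varphi$ is proper.
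One could now appeal to \cite{BO}, but with flat normal bundle a few lines suffice. As in
that paper, we first show that $H$ is parallel.

On an adapted set, $H_1$ and $H_2$ are orthogonal to $H$, and by \eqref{eq:tangent} also to
$N$. Suppose that $H_1\neq0$ on an open subset. There $N=\lambda H$ with $\lambda$ real. The
components along $H_1$ and $H$ of the first equation of \eqref{eq:codazzi} give $\lambda=1$
and $a=0$. The second equation becomes $H_2=-bH$, so $b=0$. Since $R=F$, the Gauss equation
\eqref{eq:gauss} reads $0=-1$. Hence $H_1=0$ and, by symmetry, $H_2=0$.

Now \eqref{eq:normal} gives $UH+GN=0$, so $G^2=-UF$ and $G$ is constant. Suppose that
$G\neq0$. Then $N=-UH/G$ is a non-zero constant, and $R=-U=1-F$. But \eqref{eq:codazzi} gives
$a=b=0$, so $R=1+F$ by \eqref{eq:gauss}, contradicting $F>0$. Therefore $G=0$ and $F=1$, that
is, $A_H=\Id$.

The union of the adapted sets is dense, so $|H|=1$, $\nabla^\perp H=0$ and $A_H=\Id$ on all of
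$M$. By the Weingarten formula, $w=\varphi+H$ is a constant vector of $\R^5$, with $|w|^2=2$
and $\langle\varphi,w\rangle=1$. Thus $\varphi$ takes values in the section of $\Sph^4$ by the
hyperplane $\langle\,\cdot\,,w\rangle=1$, which is a hypersphere of radius $1/\sqrt2$. The
vector $H=w-\varphi$ is normal to this hypersphere, so $\varphi$ is minimal in it. \qed

\end{document}
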